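\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\SHM}{\mathcal{SHM}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On Unions of Strongly Haar Meager Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haar meager sets were introduced by Darji as a topological analogue of Haar null sets. He proved that they form a $\sigma$-ideal and asked whether the same holds for the strongly Haar meager sets, those witnessed by a compact subset of the group. We show that in every abelian Polish group each Haar meager set is the union of two strongly Haar meager sets. We then show that the strongly Haar meager sets form an ideal, or a $\sigma$-ideal, or coincide with the Haar meager sets, exactly when every compact subset of the group lies in a locally compact subgroup. This settles two problems of Darji for every abelian Polish group.
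\end{abstract}
\maketitle

\section{Introduction}

A Polish group which is not locally compact carries no Haar measure. Christensen \cite{christensen} found that one can still speak of null sets in such a group, by testing all translates of a set against a single probability measure. Darji \cite{darji} carried this idea over to Baire category. A Borel subset of an abelian Polish group is Haar meager if some continuous map from a compact metric space into the group pulls all of its translates back to meager sets. Darji proved that these sets are meager and that their subsets form a $\sigma$-ideal \cite[Theorems 2.2 and 2.9]{darji}. Dole\v zal, Rmoutil, Vejnar and Vlas\'ak \cite{drvv} extended both results to nonabelian groups. See \cite{en} for a survey.

In applications the test map is usually the inclusion of a compact subset of the group. A set which can be tested in this way is called {\bf strongly Haar meager}. Darji asked whether every Haar meager set is strongly Haar meager and, if not, whether the strongly Haar meager sets form a $\sigma$-ideal \cite[Problems 2 and 3]{darji}. The first answer is positive in locally compact groups. Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna \cite[Theorem 5.13]{bgjs} showed that it is also positive in {\bf hull-compact} groups, those in which every compact set lies in a compact subgroup. On the other hand, Elekes, Nagy, Po\'or and Vidny\'anszky \cite{enpv} constructed a $G_\delta$ counterexample in $\Z^\omega$. They went on to describe the situation in a special class of groups, and asked in which groups the two notions agree \cite[Question 6.1]{enpv}. Darji's other question is repeated in \cite[Problem 5.8]{bgjs}, \cite{en} and \cite{enpv}. Even the case of a union of two sets was left open \cite[Question 6.4]{enpv}.

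In this note we answer these questions for all abelian Polish groups. We first sharpen Darji's $\sigma$-ideal theorem: every Haar meager set, and so every countable union of them, is the union of two strongly Haar meager sets (Theorem~\ref{two}). Thus his two problems are equivalent in each group. We next show that the answer to both is positive exactly when every compact set lies in a locally compact subgroup (Theorem~\ref{char}). Equivalently, the group has a closed hull-compact subgroup with locally compact quotient. Every other group contains two strongly Haar meager $G_\delta$ sets whose union is not strongly Haar meager. This applies to $\Z^\omega$, $\R^\omega$ and all infinite-dimensional separable Banach spaces.

The proofs occupy the second section. The third contains some remarks and problems.

\section{Main results}

Throughout, $X$ is an abelian Polish group with a complete invariant metric $d$. We write $|x|=d(x,0)$ and $U_\e=\{x:|x|<\e\}$. The subgroup generated by $A$ is $\gen A$. The space of nonempty compact subsets of $X$, with the Hausdorff metric $d_H$, is $\mathcal K(X)$. Our reference for descriptive set theory is \cite{kechris}.

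\begin{defn}
Let $B\subseteq X$ be Borel. A {\bf witness function} for $B$ is a continuous map $f:K\to X$ on a nonempty compact metric space such that $f^{-1}(B+x)$ is meager in $K$ for all $x\in X$. A {\bf witness set} for $B$ is a set $C\in\mathcal K(X)$ such that $(B+x)\cap C$ is meager in $C$ for all $x\in X$. A set is {\bf Haar meager} if it lies in a Borel set with a witness function, and {\bf strongly Haar meager} if it lies in a Borel set with a witness set. The two collections are denoted by $\HM$ and $\SHM$.
\end{defn}

Our first goal is to split a Haar meager set into two strongly Haar meager sets. One of them comes from the following lemma.

\begin{lem}\label{neighbor}
Let $a_1,a_2,\ldots\in X$ satisfy $\sum_{l>n}|a_l|<|a_n|$ for all $n$, and let $C_0=\{\sum_n c_n: c_n\in\{0,a_n\}\}$. For every Borel $W\subseteq X$, $C_0$ is a witness set for
\[
E(W)=\{x\in W:\text{for infinitely many $n$, both $x+a_n\notin W$ and $x-a_n\notin W$}\}.
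\]
\end{lem}
\begin{proof}
The map $c\mapsto\sum c_n$ is a homeomorphism of $\prod_n\{0,a_n\}$ onto $C_0$. If the lemma fails, then for some $t$ the set $G=\{c:t+\sum c_n\in E(W)\}$ is comeager in a cylinder, which fixes the coordinates below some $q$. For $n\ge q$, switching the $n$th coordinate is a homeomorphism of this cylinder. Hence some $c\in G$ stays in $G$ under each single switch. Then $x=t+\sum c_n$ is in $E(W)$, while for every $n\ge q$ one of $x\pm a_n$ is in $W$. This is a contradiction.
\end{proof}

We now build the second witness set. Until Theorem~\ref{two}, assume that $X$ is not locally compact, and fix a Borel set $B$ with a witness function $f:K\to X$. The plan is to turn $f$ into an embedding by adding a series $\sum c_n$ which encodes the argument of $f$. The steps $\pm a_n$ provided by Lemma~\ref{neighbor} will later let us erase this code.

We choose $a_1,a_2,\ldots$ recursively. Put $D_n=\{0,a_n,-a_n\}$ and
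\[
Q_n=f(K)-f(K)+\sum_{l<n}(D_l-D_l).
\]
The set $Q_n$ is symmetric and contains $0$. It is compact, hence nowhere dense. So we can take $a_n\notin Q_n$ tending to $0$ so fast that
\begin{equation}\label{fast}
2\sum_{l>n}|a_l|<d(a_n,Q_n)\quad\text{and}\quad
2\sum_{l>n}|a_l|<|b-b'|\ \text{ for distinct }b,b'\in D_n.
\end{equation}
In particular, Lemma~\ref{neighbor} applies, and $c\mapsto\sum c_n$ embeds $\prod_nD_n$ in $X$.

Fix $p:\{1,2,\ldots\}\to\{0,1,\ldots\}$ which takes every value infinitely often and satisfies $p(n)<n$. Let $V_0=K$. Choose nonempty open sets $V_n\subseteq K$, $n\ge1$, of diameter less than $2^{-n}$, such that $\overline{V_n}\subseteq V_{p(n)}$ and
\begin{equation}\label{base}
\text{each nonempty open $V\subseteq V_i$ contains $V_n$ for infinitely many $n\in p^{-1}(i)$.}
\end{equation}
To do so, treat $i=0,1,\ldots$ in turn, and take small balls around the terms of a sequence in $V_i$ which visits each nonempty open subset of $V_i$ infinitely often.

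A finite or infinite sequence $(c_q,c_{q+1},\ldots)$ with $c_n\in D_n$ is read from left to right, starting in a given {\em state} $i\ge0$. If position $n$ is reached in state $j$, we apply the following rules.
\begin{itemize}
\item If $c_n\ne0$ or $p(n)>j$, the state remains $j$.
\item If $c_n=0$ and $p(n)=j$, the state becomes $n$.
\item If $c_n=0$ and $p(n)<j$, the reading fails.
\end{itemize}
Note that the state never decreases. Let $Z(i,q)$ be the set of all $c\in\prod_{n\ge q}D_n$ whose reading from state $i$ never fails and changes state infinitely often. This is a nonempty $G_\delta$ set, so it is a Polish space. If $c\in Z(i,q)$ runs through the states $i=i_0<i_1<\cdots$, then $\bigcap_lV_{i_l}$ consists of a single point $\kappa(c)\in V_i$. This point is a continuous function of the zero set $\{n:c_n=0\}$. Define a continuous map $\varphi_{i,q}:Z(i,q)\to X$ by
\[
\varphi_{i,q}(c)=f(\kappa(c))+\sum_{n\ge q}c_n .
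\]
Let $C_1$ be the closure of the range of $\varphi=\varphi_{0,1}$. It is compact.

\begin{lem}\label{embed}
If $A\subseteq X$ and $\varphi^{-1}(A)$ is meager in $Z(0,1)$, then $A\cap C_1$ is meager in $C_1$.
\end{lem}
\begin{proof}
If exactly one of $c_n,c_n'$ is $0$, then
\[
|\varphi(c)-\varphi(c')|\ge d(a_n,Q_n)-2\sum_{l>n}|a_l|>0 .
\]
Hence if $\varphi(c^j)\to\varphi(c)$, the zero sets of the $c^j$ converge to that of $c$, and so $\kappa(c^j)\to\kappa(c)$. It follows that $\sum_nc^j_n\to\sum_nc_n$, and therefore $c^j\to c$. Thus $\varphi$ is an embedding. Its range is Polish, hence a dense $G_\delta$ subset of $C_1$. The lemma follows.
\end{proof}

Say that a finite word $w=(w_q,\ldots,w_{q'-1})$ {\em leads from $i$ to $j$} if its reading from state $i$ does not fail and ends in state $j$. In this case $c\mapsto w^\frown c$ is a homeomorphism of $Z(j,q')$ onto a basic clopen subset of $Z(i,q)$, and
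\[
\varphi_{i,q}(w^\frown c)=\Sigma w+\varphi_{j,q'}(c),
\]
where $\Sigma w$ is the sum of the letters of $w$. Call a Borel set $A$ {\em full at} $(x,i,q)$ if $x+\varphi_{i,q}(c)\in A$ for comeager many $c\in Z(i,q)$. The identity above and the Baire property give two facts.
\begin{enumerate}
\item[(F1)] If $A$ is full at $(x,i,q)$ and $w=(w_q,\ldots,w_{q'-1})$ leads from $i$ to $j$, then $A$ is full at $(x+\Sigma w,j,q')$.
\item[(F2)] Let $A_1,A_2,\ldots$ be Borel, and suppose $x+\varphi_{i,q}(c)\in\bigcup_lA_l$ for nonmeager many $c$. Then there is a word $w=(w_q,\ldots,w_{q'-1})$, leading from $i$ to some $j$, such that some $A_l$ is full at $(x+\Sigma w,j,q')$.
\end{enumerate}

By \cite[13.1]{kechris}, $B$ has a complete separable metric $\rho$ whose topology refines that of $d$ and has the same Borel sets. Fix a countable base $\mathcal W$ of $(B,\rho)$ and put
\[
E=\gen{a_1,a_2,\ldots}+\bigcup_{W\in\mathcal W}E(W).
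\]
This is a countable union of translates of the sets $E(W)$. So it is Borel and has $C_0$ as a witness set. For $W\in\mathcal W$ we have $W\setminus E=\bigcup_mW[m]$, where
\[
W[m]=\{z\in W\setminus E:\text{for every $n\ge m$, $z+a_n\in W$ or $z-a_n\in W$}\}.
\]
A {\em promise} is a triple $(i,W,m)$ with $i\ge0$, $W\in\mathcal W$ and $m\ge1$. A pair $(x,q)$ {\em keeps} it if $W[m]$ is full at $(x,i,q)$. A promise $(j,W',m')$ is a {\em $\delta$-refinement} of $(i,W,m)$ if $V_j\subseteq V_i$, the $\rho$-closure of $W'$ lies in $W$, and the diameter of $V_j$ and the $\rho$-diameter of $W'$ are less than $\delta$.

\begin{lem}\label{step}
Suppose $(x,q)$ keeps each promise in a finite set $\Pi$. Let $(i,W,m)\in\Pi$, let $V\subseteq V_i$ be nonempty and open, and let $\delta>0$. Then there are $q'>q$, $x'\in x+\sum_{q\le n<q'}D_n$ and a $\delta$-refinement $(j,W',m')$ of $(i,W,m)$ with $V_j\subseteq V$, such that $(x',q')$ keeps $(j,W',m')$ and all promises in $\Pi$.
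\end{lem}
\begin{proof}
By \eqref{base}, choose $n\ge\max(q,m)$, larger than every state occurring in $\Pi$, with $p(n)=i$, $V_n\subseteq V$ and $2^{-n}<\delta$. The word $(a_q,\ldots,a_{n-1},0)$ leads from $i$ to $n$. By (F1), $W[m]$ is full at $(y,n,n+1)$, where $y=x+a_q+\dots+a_{n-1}$.

If $z\in W[m]$, then $z+b\in W$ for some $b\in\{a_n,-a_n\}$. Moreover $z+b\notin E$, since $E+b=E$. So $W[m]$ is covered by the countably many sets $W'[m']-b$, where $b=\pm a_n$, $m'\geq1$, and $W'\in\mathcal W$ has $\rho$-diameter less than $\delta$ and $\rho$-closure in $W$. By (F2) there are such $b,m',W'$ and a word $w=(w_{n+1},\ldots,w_{q'-1})$, leading from $n$ to some $j$, for which $W'[m']$ is full at $(x',j,q')$, where $x'=y+b+\Sigma w$. As $V_j\subseteq V_n$, the promise $(j,W',m')$ is as required.

It remains to check the old promises. We have $x'=x+\Sigma v$ for the word
\[
v=(a_q,\ldots,a_{n-1},b,w_{n+1},\ldots,w_{q'-1}).
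\]
Every zero of $v$ is a letter $w_l$. The reading of $w$ from state $n$ does not fail, so $p(l)\ge n$ for each such $l$. Consequently $v$ leads from $i'$ to $i'$ for every $i'<n$. By (F1), $(x',q')$ keeps all promises in $\Pi$.
\end{proof}

\begin{thm}\label{two}
In every abelian Polish group, a set is Haar meager if and only if it is the union of two strongly Haar meager sets. If the set is Borel, the two sets can be taken to be Borel.
\end{thm}
\begin{proof}
One direction holds because $\SHM\subseteq\HM$ and $\HM$ is a $\sigma$-ideal. For the other, it suffices to split a Borel set $B$ with a witness function $f$. If $X$ is locally compact, then, $B$ being meager, the closure of any nonempty relatively compact open set is a witness set for $B$. Otherwise we use the construction above. We know that $C_0$ is a witness set for $B\cap E$. We show that $C_1$ is a witness set for $B\setminus E$.

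Suppose not. As $B\setminus E$ is the union of the sets $W[m]$, Lemma~\ref{embed} and (F2) give a pair $(x_0,q_0)$ which keeps a promise $(i_0,W_0,m_0)$. Apply Lemma~\ref{step} repeatedly, adding one promise each time. By the usual bookkeeping we treat each promise $(i,W,m)$ that appears, together with each $V\subseteq V_i$ from a countable base of $K$ and each $\delta=2^{-l}$. We obtain pairs $(x_s,q_s)$ and a set $\Pi$ of promises containing $(i_0,W_0,m_0)$ such that
\begin{enumerate}
\item[(a)] each promise in $\Pi$ is kept by $(x_s,q_s)$ for all large $s$;
\item[(b)] if $(i,W,m)\in\Pi$, $V\subseteq V_i$ is nonempty and open, and $\delta>0$, then $\Pi$ contains a $\delta$-refinement $(j,W',m')$ of $(i,W,m)$ with $V_j\subseteq V$.
\end{enumerate}
Moreover $q_s\to\infty$, and $x_s$ converges to some $x$ because $\sum|a_n|<\infty$. Let $(i,W,m)\in\Pi$. By (a), for large $s$ the set $W$ contains a point within $\sum_{n\ge q_s}|a_n|$ of $x_s+f(V_i)$. Hence
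\begin{equation}\label{touch}
d\bigl(W,\,x+f(V_i)\bigr)=0\qquad\text{for all }(i,W,m)\in\Pi.
\end{equation}

Let $\Pi_0=\{(i_0,W_0,m_0)\}$. Given $\Pi_l$, use (b) to choose for each $(i,W,m)\in\Pi_l$ a family of $2^{-l}$-refinements in $\Pi$ whose sets $V_j$ are pairwise disjoint and have dense union in $V_i$. Let $\Pi_{l+1}$ be the union of these families. Then
\[
G=\bigcap_l\ \bigcup\{V_i:(i,W,m)\in\Pi_l\}
\]
is comeager in $V_{i_0}$. Let $k\in G$. By disjointness there are $(i_l,W_l,m_l)\in\Pi_l$, each refining the previous one, with $k\in V_{i_l}$. As $\rho$ is complete, the sets $W_l$ shrink to a point $z\in B$. By \eqref{touch}, choose $z_l\in W_l$ and $k_l\in V_{i_l}$ with $z_l-x-f(k_l)\to0$. Now $k_l\to k$, and $z_l\to z$ in $\rho$, hence in $d$. So $x+f(k)=z\in B$. We have shown that $G\subseteq f^{-1}(B-x)$, which is impossible for a witness function.
\end{proof}

Thus $\SHM$ is an ideal only if $\SHM=\HM$. Our next goal is to decide when this happens. For $T\subseteq X$ and $\e>0$, let $R(T,\e)$ be the set of all sums $t_1+\dots+t_l$, with $l\ge0$ and $t_i\in T$, such that $t_1+\dots+t_i\in U_\e$ for every $i\le l$.

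\begin{defn}
A {\bf null sequence} is a symmetric set $S\subseteq X$ containing $0$ such that $S\setminus U_\eta$ is finite for every $\eta>0$. We write $S_\eta$ for the compact set $S\cap U_\eta$. We call $S$ {\bf wild} if none of the sets $R(S_\eta,\e)$, $\eta,\e>0$, is totally bounded.
\end{defn}

We will show that a wild sequence yields a set in $\HM\setminus\SHM$. First we need to translate compact sets apart. This technique is due to Solecki \cite{solecki}. The lemma below is a variant of the versions in \cite[Section 3.2]{ev} and \cite[Theorem 3.1]{enpv}.

\begin{lem}\label{apart}
Suppose $X$ is not locally compact. Let $L\subseteq X$ be compact and symmetric with $0\in L$. Let $\Lambda$ be a nonempty Polish space and $C:\Lambda\to\mathcal K(X)$ be continuous. Then there are continuous maps $\alpha\mapsto\lambda_\alpha$ from $\N^\N$ onto $\Lambda$ and $\alpha\mapsto t_\alpha$ from $\N^\N$ to $X$ such that the sets $F_\alpha=C(\lambda_\alpha)+t_\alpha$ have the following properties.
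\begin{itemize}
\item $F_\alpha\cap(F_\beta+L)=\emptyset$ whenever $\alpha\ne\beta$.
\item $F=\bigcup_\alpha F_\alpha$ is closed, and the map on $F$ which equals $\alpha$ on $F_\alpha$ is continuous.
\end{itemize}
\end{lem}
\begin{proof}
No ball of $X$ is totally bounded. So there are positive numbers $\e_0,\e_1,\ldots$ with $\e_{n+1}\le\e_n/2$ such that for every compact $Q$, some $u\in U_{\e_n}$ has $d(u,Q)>10\e_{n+1}$. Give $\Lambda$ a complete metric for which $C$ is $1$-Lipschitz. For nonempty finite sequences $s$ of natural numbers choose $\lambda_s\in\Lambda$ as follows. The points $\lambda_{(i)}$ are dense in $\Lambda$. If $s$ has length $n\ge1$, the points $\lambda_{s^\frown i}$ form a dense subset of the open $\e_n$-ball around $\lambda_s$. Put $t_\emptyset=0$. For $s$ of length $n\ge0$, choose $t_{s^\frown i}\in t_s+U_{\e_n}$ by recursion on $i$ so that
\[
d\bigl(C(\lambda_{s^\frown i})+t_{s^\frown i},\ C(\lambda_{s^\frown j})+t_{s^\frown j}+L\bigr)>10\e_{n+1}\qquad(j<i).
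\]
Let $\lambda_\alpha=\lim\lambda_{\alpha|n}$ and $t_\alpha=\lim t_{\alpha|n}$. Both maps are continuous and the first is onto. Also $d_H(F_\alpha,C(\lambda_{\alpha|n})+t_{\alpha|n})\le4\e_n$ for $n\ge1$. So if the longest common initial segment of $\alpha$ and $\beta$ has length $n$, then $d(F_\alpha,F_\beta+L)\ge2\e_{n+1}$. This gives the first property. It also shows that if $x_j\in F_{\alpha_j}$ and $x_j\to x$, then $\alpha_j$ converges to some $\alpha$. Then $x\in F_\alpha$, which gives the second property.
\end{proof}

The next construction follows the plan of the example in \cite{enpv}. A sum of convergent sequences is used as a witness in a similar way in \cite{bj}.

\begin{ex}\label{example}
If $X$ contains a wild sequence, then some $G_\delta$ subset of $X$ is Haar meager but not strongly Haar meager.
\end{ex}
\begin{proof}
Let $S$ be wild. Then $X$ is not locally compact. Apply Lemma~\ref{apart} to $L=S$ and the identity map of $\mathcal K(X)$. For closed $A$, let $A^\eta$ be the closed set $\{x\in A:x+S_\eta\subseteq A\}$. Put
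\[
B=F\setminus\bigcup_{n\ge1}F^{2^{-n}}.
\]

Let $K_n$ be $S_{2^{-n}}$ together with a new isolated point $*$. Let $g_n:K_n\to X$ be the identity on $S_{2^{-n}}$, with $g_n(*)=0$. Define $f(k)=\sum_n g_n(k_n)$ on $\prod_nK_n$. Suppose that $f^{-1}(B+t)$ is dense in a nonempty basic open set $V$, which restricts only coordinates below $n$. Since $F$ is closed, $f(V)-t\subseteq F$. If $k\in V$ and $k_n=*$, then $f(k)-t+S_{2^{-n}}\subseteq f(V)-t\subseteq F$, and so $f(k)-t\notin B$. These $k$ form a nonempty open subset of $V$, a contradiction. Hence $f$ is a witness function for $B$.

Every nonempty compact set is a translate of some $F_\alpha$. So it remains to show that $B\cap F_\alpha$ is comeager in $F_\alpha$. By the first property in Lemma~\ref{apart}, $F_\alpha\cap F^\eta=(F_\alpha)^\eta$. Suppose this set contains $F_\alpha\cap(x+U_\e)$ for some $x\in F_\alpha$ and $\e>0$. Induction on the length of sums gives $x+R(S_\eta,\e)\subseteq F_\alpha$. This is impossible, as $S$ is wild and $F_\alpha$ is compact. Thus each $F_\alpha\cap F^\eta$ is nowhere dense in $F_\alpha$, as required.
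\end{proof}

Lemma~\ref{apart} also allows us to replace Borel sets by $G_\delta$ sets.

\begin{lem}\label{gdelta}
Suppose $X$ is not locally compact and $B\in\SHM$ is Borel. Then there is a $G_\delta$ set $B'\in\SHM$ such that every witness set for $B'$ is a witness set for $B$.
\end{lem}
\begin{proof}
We may assume $B\ne\emptyset$. Let $Q$ be a witness set for $B$, let $\rho$ be a metric on $B$ as before, and let $\mathcal O$ be a countable base of $X$. For $z\in B^\N$ let $C(z)$ be the closure of $\{z_n:n\in\N\}$ in $X$. Call $O\in\mathcal O$ {\em $(z,j)$-small} if $\rho(z_n,z_m)\le2^{-j}$ whenever $z_n,z_m\in O$. Let $G(z)$ be the $G_\delta$ set of those $x\in C(z)$ which lie in a $(z,j)$-small set for every $j$. A sequence of points $z_n$ converging to such an $x$ is $\rho$-Cauchy, so $G(z)\subseteq B$.

Let $\Lambda$ be the set of all $z$ such that $C(z)$ is compact and every $z_n$ is in $G(z)$. It is a nonempty Borel set, and $C:\Lambda\to\mathcal K(X)$ is Borel. By \cite[Section 13]{kechris}, $\Lambda$ has a Polish topology in which $C$ is continuous and each of the sets $\{z:O\text{ is $(z,j)$-small}\}$ is open. Apply Lemma~\ref{apart} with $L=Q-Q$, and put
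\[
B'=\bigcup_\alpha\bigl(G(\lambda_\alpha)+t_\alpha\bigr).
\]
A point $x\in F_\alpha$ is in $B'$ iff for every $j$ there is a $(\lambda_\alpha,j)$-small $O$ with $x-t_\alpha\in O$. As $\alpha$ depends continuously on $x$ and $F$ is closed, $B'$ is $G_\delta$. A translate of $Q$ meets at most one $F_\alpha$, and $B'\cap F_\alpha\subseteq B+t_\alpha$. Hence $Q$ is a witness set for $B'$.

Suppose $P\in\mathcal K(X)$ is not a witness set for $B$. After translating $P$, the set $B$ is comeager in a nonempty relatively open $V\subseteq P$. The inclusion of $(B\cap V,d)$ in $(B,\rho)$ is Borel, so its restriction to some comeager subset $V'$ of $V$ is continuous \cite[8.38]{kechris}. Let $z$ enumerate a dense subset of $V'$. Then $z\in\Lambda$, and $G(z)$ is a dense $G_\delta$ subset of $\overline V$, hence nonmeager in $P$. Since $B'$ contains a translate of $G(z)$, $P$ is not a witness set for $B'$.
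\end{proof}

We now determine the structure of groups without wild sequences. Call $X$ {\bf $\e$-tame} if for every null sequence $S$ there is $\eta>0$ such that $R(S_\eta,\e)$ is totally bounded. Taking $S=\{0\}\cup\bigcup_jT_j$, we see that an $\e$-tame group has the following property.
\begin{enumerate}
\item[(T)] If $T_j$ are finite symmetric sets and $\max_{t\in T_j}|t|\to0$, then $\bigcup_{j\ge j_0}R(T_j,\e)$ is totally bounded for some $j_0$.
\end{enumerate}

\begin{lem}\label{tame}
If $X$ contains no wild sequence, then $X$ is $\e$-tame for some $\e>0$.
\end{lem}
\begin{proof}
Otherwise, for each $j$ there is a null sequence $S^j$ such that no $R(S^j_\eta,1/j)$ is totally bounded. Then $\bigcup_jS^j_{1/j}$ is a wild null sequence.
\end{proof}

The next two proofs adapt arguments of Gleason and Yamabe from the solution of Hilbert's fifth problem (see \cite{tao}), with tameness in place of local compactness. Recall that a group has {\em no small subgroups} if some neighborhood of $0$ contains no nontrivial subgroup.

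\begin{lem}\label{nss}
If $X$ is $\e$-tame and has no small subgroups, then $X$ is locally compact.
\end{lem}
\begin{proof}
Let $U\subseteq U_\e$ be a closed ball around $0$ containing no nontrivial subgroup. Put $\nu(y)=\sup\{n\ge0:y,2y,\ldots,ny\in U\}$. Then $\nu$ is upper semicontinuous, is finite off $0$, and tends to $\infty$ at $0$. By considering cluster points we obtain that
\begin{equation}\label{escape}
\text{if the $y_j$ lie in a compact set and $\nu(y_j)\to\infty$, then $y_j\to0$.}
\end{equation}

Let $\mathcal L$ be the set of continuous homomorphisms $h:\R\to X$ with $h([-1,1])\subseteq U$, with the metric of uniform convergence on $[-1,1]$. We claim that $\mathcal L$ is compact. Given $h_j\in\mathcal L$, choose integers $m_j\ge1$ with $|h_j(t)|<1/j$ for $|t|\le1/m_j$. The compact set $h_j([-1,1])$ lies within $1/j$ of $R(\{\pm h_j(1/m_j)\},\e)$. So by (T), $\bigcup_jh_j([-1,1])$ is totally bounded. Since $\nu(h_j(t))\ge\lfloor1/|t|\rfloor$ for $t\neq0$, \eqref{escape} shows that the $h_j$ are equicontinuous. The claim follows from the Arzel\`a--Ascoli theorem.

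It now suffices to show that the compact set $\{h(1):h\in\mathcal L\}$ is a neighborhood of $0$. Suppose that $x_j\to0$ and no $x_j$ is in this set. The function $h\mapsto\nu(x_j-h(1))$ is finite and upper semicontinuous on $\mathcal L$, so it attains its maximum $n_j$ at some $h_j$. Put $y_j=x_j-h_j(1)$. Then $n_j\ge\nu(x_j)\to\infty$, so $y_j\to0$ by \eqref{escape}. Thus each cluster point $h$ of $(h_j)$ has $h(1)=0$. Then $h(\R)=h([0,1])$ is a subgroup inside $U$, and $h=0$. Hence $h_j\to0$ in $\mathcal L$.

Define $\psi_j(t)=\lfloor tn_j\rfloor y_j$ for $t\in\R$. By (T), the finite sets $\psi_j([-1,1])$ lie in one compact set. By \eqref{escape}, $\psi_j(t)\to0$ as $j\to\infty$ and $t\to0$ jointly. Also
\[
\psi_j(t+t')-\psi_j(t)-\psi_j(t')\in\{0,y_j\}.
\]
So the $\psi_j$ are pointwise relatively compact and asymptotically equicontinuous. Pass to a subsequence which converges at all rationals. It then converges uniformly on bounded sets to a continuous homomorphism $\psi:\R\to X$. For large $j$, the homomorphism $h_j'(t)=h_j(t)+\psi(t/n_j)$ belongs to $\mathcal L$, and
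\[
i\bigl(x_j-h_j'(1)\bigr)=\psi_j(i/n_j)-\psi(i/n_j)\in U\qquad(1\le i\le2n_j).
\]
This contradicts the maximality of $n_j$.
\end{proof}

\begin{thm}\label{structure}
If $X$ contains no wild sequence, then $X$ has a closed hull-compact subgroup $N$ such that $X/N$ is locally compact.
\end{thm}
\begin{proof}
By Lemma~\ref{tame}, $X$ is $\e$-tame for some $\e$. We begin with a claim.
\begin{enumerate}
\item[($*$)] Let $H_j\subseteq U_\e$ be subgroups generated by finite symmetric sets $T_j$ with $\max_{t\in T_j}|t|\to0$. Then some compact subgroup of $X$ contains $H_j$ for infinitely many $j$.
\end{enumerate}
Indeed, $H_j=R(T_j,\e)$, so by (T) all but finitely many $\overline{H_j}$ lie in one compact set. Pass to a subsequence of these with $d_H(\overline{H_j},\overline{H_{j+1}})<2^{-j}$. Downward induction on $j$ gives $\overline{H_j}+\dots+\overline{H_l}\subseteq\overline{H_j}+U_{2^{1-j}}$ for $j\le l$. So for every $j$, the group generated by the subsequence lies in $\overline{H_1}+\dots+\overline{H_j}+U_{2^{1-j}}$. It is therefore totally bounded, which proves ($*$).

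We also use a standard consequence of the Peter--Weyl theorem. In a compact abelian group $G$, each neighborhood of $0$ contains a closed subgroup $G'$ such that $G/G'$ is a Lie group. In particular, $G/G'$ and its Hausdorff quotients have no small subgroups.

Let $P_\eta=\{x:\gen x\subseteq U_\eta\}$. By ($*$), if $\eta$ is small enough then $\gen x$ is totally bounded for all $x\in P_\eta$. We claim that also $\gen{P_\eta}\subseteq U_{\e/4}$ for small $\eta$. If not, for each $j>4/\e$ add up groups $\gen x$ with $x\in P_{1/j}$ until the sum $H_j$ first leaves $U_{\e/4}$. Then $H_j\subseteq U_{\e/2}$. Let $G$ be a compact group given by ($*$), and take $G'\subseteq U_{\e/4}$ as above. Since $G/G'$ has no small subgroups, $G\cap P_{1/j}\subseteq G'$ for large $j$. So some $H_j$ lies in $G'\subseteq U_{\e/4}$, a contradiction. Fix $\eta$ with both properties and let $N$ be the closure of $\gen{P_\eta}$. Then $|x|\le\e/4$ on $N$.

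We show that $N$ is hull-compact. Given a nonempty compact $Q\subseteq N$, choose finite sets $A_j\subseteq\gen{P_\eta}$ with $d_H(A_j,Q)<2^{-j}$. Let $S$ consist of $0$, the points of $\pm A_1$, and all $\pm(y-y')$ with $y\in A_{j+1}$, $y'\in A_j$ and $|y-y'|<2^{1-j}$. This is a null sequence in $\gen{P_\eta}$, and $Q\subseteq\overline{\gen S}$. By tameness, $\gen{S_\theta}=R(S_\theta,\e)$ is totally bounded for some $\theta>0$. The finite set $S\setminus S_\theta$ lies in a finite sum of groups $\gen x$ with $x\in P_\eta$, which is also totally bounded. Hence $\overline{\gen S}$ is a compact subgroup of $N$.

Let $\pi:X\to X/N$ be the quotient map, and give $X/N$ the quotient metric. A null sequence $S$ in $X/N$ lifts to a null sequence $S'$ in $X$ in which each $s\in S$ has a preimage of norm at most $2|s|$. Since $|\pi(x)|<\e/2$ implies $|x|<\e$, we have $R(S_{\theta/2},\e/2)\subseteq\pi(R(S'_\theta,\e))$ for all $\theta$. So $X/N$ is $\e/2$-tame.

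By Lemma~\ref{nss}, it remains to show that $X/N$ has no small subgroups. Otherwise there are $x_j\in U_{1/j}\setminus N$ with $\gen{x_j}\subseteq N+U_{1/j}$. By ($*$), infinitely many of them lie in a compact group $G$. Take $G'\subseteq U_\eta$ as above. Then $G'\subseteq P_\eta\subseteq N$, so $\pi(G)$ is a quotient of $G/G'$ and has no small subgroups. But it contains arbitrarily small nontrivial groups $\gen{\pi(x_j)}$, a contradiction.
\end{proof}

We can now give the characterization.

\begin{thm}\label{char}
For an abelian Polish group $X$ the following are equivalent.
\begin{enumerate}
\item $\SHM=\HM$.
\item $\SHM$ is a $\sigma$-ideal.
\item $\SHM$ is an ideal.
\item The union of any two strongly Haar meager $G_\delta$ sets is strongly Haar meager.
\item $X$ has a closed hull-compact subgroup $N$ such that $X/N$ is locally compact.
\item Every compact subset of $X$ lies in a locally compact subgroup of $X$.
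\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Darji's theorem, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(5). Suppose (5) fails. By Theorem~\ref{structure} and Example~\ref{example}, there is a Borel set $B\in\HM\setminus\SHM$. By Theorem~\ref{two}, $B=B_1\cup B_2$ with Borel $B_1,B_2\in\SHM$. Let $B_1',B_2'$ be given by Lemma~\ref{gdelta}. A witness set for $B_1'\cup B_2'$ would be one for both $B_1$ and $B_2$, and hence for $B$. So (4) fails.

(5)$\Rightarrow$(6). Let $Q\subseteq X$ be compact and let $\pi:X\to X/N$ be the quotient map. Take a compactly generated open subgroup $Y$ of $X/N$ containing $\pi(Q)$. By \cite[Theorem 9.8]{hr}, $Y$ is the product of some $\R^a\times\Z^b$ and a compact group. So $Y=P+\Gamma$, where $P$ is compact and $\Gamma$ is a discrete free abelian subgroup. Lifting a basis gives a subgroup $\Delta\subseteq X$ which $\pi$ maps bijectively onto $\Gamma$. The preimage under $\pi$ of any compact set meets $\Delta$ in a finite set.

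Every compact subset of $X/N$ is the image of a compact subset of $X$ \cite[IX, \S2.10]{bourbaki}. So there is a compact symmetric $M\subseteq\pi^{-1}(Y)$ with $Q\cup\{0\}\subseteq M$ and $P\subseteq\pi(M)$. Each point of $M+M$ can be written as $m+\delta+z$ with $m\in M$, $\delta\in\Delta$ and $z\in N$. Here $\pi(\delta)\in\pi(M+M-M)$, so $\delta$ lies in a fixed finite set $\Delta_0$. Then $z$ lies in the compact set $N\cap(M+M-M-\Delta_0)$, and hence in a fixed compact subgroup $G$ of $N$. It follows that $H=M+\Delta+G$ is a subgroup containing $Q$. If $O$ is a compact neighborhood of $0$ in $X/N$, then
\[
H\cap\pi^{-1}(O)=(M+\Delta_1+G)\cap\pi^{-1}(O)
\]
for some finite $\Delta_1\subseteq\Delta$. This is a compact neighborhood of $0$ in $H$.

(6)$\Rightarrow$(1). Let $f:K\to X$ be a witness function for a Borel set $B$, and let $H$ be a locally compact subgroup containing $f(K)$. Then $H$ is closed, hence Polish. For each $x\in X$, $f$ is a witness function for $(B+x)\cap H$ in the group $H$. So this set is meager in $H$ by \cite[Theorem 2.2]{darji}. The closure of a nonempty relatively compact open subset of $H$ is therefore a witness set for $B$.
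\end{proof}

\begin{cor}\label{concrete}
Suppose that $X$ is connected or, more generally, that some compact set generates a dense subgroup of $X$. Then $\SHM$ is an ideal iff $X$ is locally compact. In particular, $\SHM$ is not an ideal in $\Z^\omega$, in $\R^\omega$, or in any infinite-dimensional separable Banach space.
\end{cor}
\begin{proof}
If a compact set generates a dense subgroup, then condition (6) says that $X$ is locally compact. In $\Z^\omega$, the unit vectors and $0$ form such a set. If $X$ is connected, write the $j$th term of a dense sequence as a finite sum of elements of $U_{1/j}$. All these summands, together with $0$, form such a set.
\end{proof}

\section{Remarks and Problems}

Both main theorems are sharp. By Theorem~\ref{char}, the number two in Theorem~\ref{two} can be lowered to one precisely in the groups satisfying (6). In condition (4), $G_\delta$ cannot be replaced by $F_\sigma$, since every $F_\sigma$ Haar meager set is strongly Haar meager \cite{enpv}.

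A set is {\bf injectively Haar meager} if it lies in a Borel set with an injective witness function defined on the Cantor space. Problem 5.8 of \cite{bgjs} also asks whether these sets form a $\sigma$-ideal. A witness set for a nonempty set has no isolated points, so in $\Z^\omega$ it is a Cantor set. Hence Corollary~\ref{concrete} gives a negative answer to this question as well. In other groups our witness set $C_1$ need not be zero-dimensional, and we do not know the answer to the following.

\begin{prob}
Is every Haar meager subset of an abelian Polish group a countable union of injectively Haar meager sets?
\end{prob}

In a nonabelian group one tests all two-sided translates of a set \cite{drvv}. The proof of Lemma~\ref{step} moves the letter $b$ into the middle of a sum, and so it depends on commutativity.

\begin{prob}
Does Theorem~\ref{two} hold in every Polish group?
\end{prob}

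\end{document}
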